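\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fH}{\mathfrak H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\MW}{MW}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Calabi--Yau threefolds on the Arakelov--Yau bound]
{The classification and modularity of the non-rigid Calabi--Yau threefolds on the Arakelov--Yau bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

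\begin{abstract}
A non-constant semi-stable K3 fibration on a Calabi--Yau threefold, with zero iterated Kodaira--Spencer map, has at least six singular fibers. Livn\'e and Yui found four families with exactly six. They left open whether there are others, and whether $\Gamma_1(7)$ occurs. We prove that there are exactly twelve families up to birational maps over the base, and we construct all of them. The group $\Gamma_1(7)$ does not occur, while three non-congruence groups do. Each family has infinitely many members over $\Q$, and for every fibration over $\Q$ the $L$-series of the whole third cohomology is a product of automorphic $L$-series.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Calabi--Yau threefold, by which we mean a smooth complex projective threefold with $\omega_X\simeq\cO_X$ and $H^1(\cO_X)=0$. Let $f:X\to\BP^1$ be a non-isotrivial K3 fibration which is semi-stable (its fibers are reduced, with simple normal crossings), and let $S$ be its set of critical values. If the iterated Kodaira--Spencer map $\theta^{1,1}\theta^{2,0}$ vanishes, the Arakelov--Yau inequality ([JZ], [STZ]) reads
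\[2=\deg f_*\omega_{X/\BP^1}\leq \tfrac12\deg\Omega^1_{\BP^1}(\log S),\]
so that $|S|\geq 6$. We call $(X,f)$ an \emph{Arakelov--Yau threefold} if $\theta^{1,1}\theta^{2,0}=0$ and $|S|=6$. This is the non-rigid case of equality in [STZ] and [LY], where the following results are proved.

\begin{Theorem}[Sun, Tan and Zuo, Corollary 0.4 in {[STZ]}]
An Arakelov--Yau threefold is non-rigid, its general fiber has Picard number at least $18$, and $\BP^1\setminus S$ is the quotient of the upper half-plane by a subgroup of index $24$ of $PSL(2,\Z)$.
\end{Theorem}

\begin{Theorem}[Livn\'e and Yui, Theorems 6 and 7 in {[LY]}]
Let $Y$ be the semi-stable elliptic modular surface of one of the four torsion-free congruence subgroups of genus $0$ and index $24$ which lie in $\Gamma(2)$. For an elliptic curve $E$, the Kummer resolution of $(Y\times E)/\pm1$ is an Arakelov--Yau threefold. For the natural models over $\Q$, the part $T(Y)\otimes H^1(E)$ of its third cohomology is automorphic.
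\end{Theorem}

Two questions are left open in Remarks 8 of [LY]: whether these examples are the only ones, and whether there is an example for $\Gamma_1(7)$. Hulek and Verrill [HV] studied the Kummer construction for $\Gamma_1(7)$. It gives a modular Calabi--Yau threefold, but the fibration is not semi-stable.

We answer both questions by finding all Arakelov--Yau threefolds.
\begin{itemize}
\item Up to birational maps over the base they form exactly twelve one-parameter families, with $(h^{1,1},h^{2,1})=(31,7)$, $(27,3)$ or $(25,1)$ (Theorem \ref{main}).
\item Exactly six curves $\BP^1\setminus S$ occur. The modular curve of $\Gamma_1(7)$ is not one of them, and three of them belong to non-congruence groups (Corollary \ref{cor}).
\item For every model of $(X,f)$ over $\Q$, all of $H^3(X)$ is modular (Theorem \ref{mod}). Such models exist in all twelve families (Proposition \ref{overQ}).
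\end{itemize}
In [LY], Theorem 1 is quoted with the conclusion that the group is a congruence subgroup. The arXiv version of [STZ] does not assert this, and by Corollary \ref{cor} it is false.

The main point is that the projectivity of $X$ forbids vectors of square $-2$ in the transcendental lattice of the fibers. Together with the shape of the local monodromy, this forces the monodromy group into $\Gamma(2)$ or $\Gamma(3)$. The tensor decomposition from which we start goes back to Saito and Zucker [SZ] and to [STZ]. Ten families come from a variant of the construction in [LY], which is itself of Borcea--Voisin type. The other two are fibered by the surfaces of Inose and Kuwata (see [KK]). Classifications of Calabi--Yau threefolds through the periods of their K3 fibers were carried out, for certain lattices of rank $19$, by Doran, Harder, Novoseltsev and Thompson [DHNT].

Section 2 lists the elliptic surfaces that we need. Sections 3 and 4 contain the classification and the modularity theorem. The threefolds themselves are constructed in Section 5.

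\section{Seven extremal K3 surfaces}

Call $\Gamma\subset SL(2,\Z)$ \emph{admissible} if it has no element of trace $-2$ and its image in $PSL(2,\Z)$ is torsion-free, of genus $0$ and of index $24$. For a primitive $v\in\Z^2$, the stabilizer of $v$ in $\Gamma$ is generated by
\[x\mapsto x+n(v)\la x,v\ra v,\]
where $n(v)$ is the width of the cusp $v$. There are six cusps, and their widths add up to $24$. These stabilizers generate $\Gamma$, so $\Gamma$ is determined by its image.

For $i\leq 6$ let $Y_i$ be the elliptic K3 surface $y^2=x(x+P)(x+Q)$, with $P$ and $Q$ as in Table 1, regarded as binary quartics. The widths in the table are grouped according to the zeros of $P$, $Q$ and $P-Q$. These three groups correspond to the three non-zero classes of $v$ modulo $2$. Let $Y_7$ be the elliptic K3 surface
\[x^3+y^3+z^3=3(1+t^2)xyz.\]
Each $Y=Y_i$ has six singular fibers, of types $I_{n(v)}$. It is the elliptic modular surface of its monodromy group $\Gamma_Y$, which is admissible.
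\[
\begin{array}{|c|c|c|c|c|c|}\hline
Y&P&Q&\text{Widths}&K_Y&\text{Number in [LY]}\\ \hline
Y_1&(t^2+1)^2&4t^2&4,4;\ 4,4;\ 4,4&\Q(\sqrt{-1})&\#1\\
Y_2&t^4&1&8;\ 8;\ 2,2,2,2&\Q(\sqrt{-1})&\#5\\
Y_3&(t^2-1)^2&1&4,4;\ 8;\ 4,2,2&\Q(\sqrt{-2})&\#6\\
Y_4&t^3(t+2)&2t+1&6,2;\ 6,2;\ 6,2&\Q(\sqrt{-3})&\#2\\
Y_5&t^3(4-3t)&1&6,2;\ 8;\ 4,2,2&\Q(\sqrt{-6})&\\
Y_6&t^3(t+4)&8t-4&6,2;\ 6,2;\ 4,4&\Q(\sqrt{-1})&\\
Y_7&&&6,6,3,3,3,3&\Q(\sqrt{-1})&\\ \hline
\end{array}
\]
\centerline{Table 1: The seven surfaces.}
\medskip

These surfaces belong to the list of Miranda and Persson [MP] and have Picard number $20$. Thus $H^1(\BP^1,R^1\pi_*\Q)=T(Y)_\Q$ has rank $2$, where $\pi$ is the elliptic fibration. The discriminant of $T(Y)$ is the product $\prod n$ of the six widths, up to a square. The field $K_Y$ is $\Q(\sqrt{-\prod n}\,)$.

\begin{Proposition}\label{groups}
(1) An admissible group contained in $\Gamma(p)$, with $p$ prime, is conjugate in $SL(2,\Z)$ to some $\Gamma_{Y_i}$. Here $p=2$ if $i\leq6$, and $p=3$ if $i=7$.

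(2) In $PSL(2,\R)$ the groups of $Y_1$ and $Y_2$ are conjugate. No other two of the seven groups are conjugate, and none is conjugate to $\Gamma_1(7)$.

(3) The groups of $Y_5$, $Y_6$ and $Y_7$ are not conjugate to congruence subgroups.
\end{Proposition}

\begin{proof}
(1) Six multiples of $p$ add up to $24$, so $p\leq3$. If $p=3$, we have a double cover of $X(3)$ branched at two cusps. It is unique up to conjugacy, because $PSL(2,\Z)$ is doubly transitive on the four cusps.

If $p=2$, we have a cover of $X(2)$ of degree $4$ and genus $0$. Its ramification consists of three partitions of $4$ with six parts in all, and $PSL(2,\Z)$ permutes them arbitrarily. So we must list the transitive triples in $S_4$ with product $1$ and six cycles. Up to order and conjugacy, a $4$-cycle and its inverse give one triple. A $4$-cycle and a transposition give two. Two distinct double transpositions give one. Two $3$-cycles with different supports give two. These six covers have different ramification, and they are the maps $P/Q$ of Table 1.

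(2) For $Y_2$, the vectors of width $2$ span a sublattice of index $2$, with respect to which all widths are $4$. This conjugates its group to $\Gamma_{Y_1}=\Gamma(4)$. In general, a conjugation between subgroups of finite index of $PSL(2,\Z)$ is given by a rational matrix. It multiplies all widths by a common factor, modulo squares. This excludes every other pair, and also the widths $7,7,7,1,1,1$ of $\Gamma_1(7)$.

(3) These widths do not occur in Sebbar's list [Se], which is Table 2 of [LY]. The congruence property is preserved by rational conjugation.
\end{proof}

\section{The classification}

We write $U$ for the hyperbolic plane and $L(r)$ for a lattice $L$ with its form multiplied by $r$. A \emph{root} is a vector of square $-2$.

To each row $k$ of Table 2 and each elliptic curve $E$, Section 5 attaches a fibered threefold $X_k(E)$. For $k\leq10$ it is a resolution of $(Y\times E)/(G\rtimes\pm1)$, and $E$ is given with an embedding of the finite group $G$. For $k=11,12$ it is a resolution of the variety (\ref{kuw}) below. In the table, $T$ is the transcendental lattice of a very general fiber, and the column $m$ gives the numbers of double curves in the six singular fibers. The first four rows are the examples of Theorem 2.
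\[
\begin{array}{|c|c|c|c|c|c|}\hline
k&Y&G&T&m&(h^{1,1},h^{2,1})\\ \hline
1&Y_1&0&U(2)^2&2,2,2,2,2,2&(31,7)\\
2&Y_2&0&U(2)^2&4,4,1,1,1,1&(31,7)\\
3&Y_3&0&U(2)^2&4,2,2,2,1,1&(31,7)\\
4&Y_4&0&U(2)^2&3,3,3,1,1,1&(31,7)\\ \hline
5&Y_5&0&U(2)^2&4,3,2,1,1,1&(31,7)\\
6&Y_6&0&U(2)^2&3,3,2,2,1,1&(31,7)\\
7&Y_1&\Z/2&U(2)\oplus U(4)&2,2,1,1,1,1&(27,3)\\
8&Y_3&\Z/2&U(2)\oplus U(4)&2,2,1,1,1,1&(27,3)\\
9&Y_4&\Z/3&U(2)\oplus U(6)&1,1,1,1,1,1&(25,1)\\
10&Y_1&(\Z/2)^2&U(2)\oplus\la4\ra\oplus\la-4\ra&1,1,1,1,1,1&(25,1)\\ \hline
11&Y_1&&U(4)^2&1,1,1,1,1,1&(25,1)\\
12&Y_7&&U(3)^2&2,2,1,1,1,1&(27,3)\\ \hline
\end{array}
\]
\centerline{Table 2: The Arakelov--Yau threefolds.}

\begin{Theorem}\label{main}
Each $X_k(E)$ is an Arakelov--Yau threefold with the invariants in Table 2. Conversely, after an automorphism of the base, every Arakelov--Yau threefold is birational over $\BP^1$ to $X_k(E)$ for exactly one $k$ and some $E$.
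\end{Theorem}

Together with Proposition \ref{groups} this gives:

\begin{Corollary}\label{cor}
A torsion-free subgroup of genus $0$ and index $24$ of $PSL(2,\Z)$ uniformizes the curve $\BP^1\setminus S$ of an Arakelov--Yau threefold if and only if it is conjugate in $PSL(2,\R)$ to a subgroup of $\Gamma(2)$ or $\Gamma(3)$. There are six such conjugacy classes, of which three are non-congruence. The group $\Gamma_1(7)$ does not occur.
\end{Corollary}

We use the following facts on Kulikov degenerations (see [FM] and Section 3 of [AE]). The logarithm $N$ of the monodromy around a singular fiber is non-zero. If $N^2=0$, the fiber is a chain $R_0\cup\dots\cup R_m$. Its ends are rational, and its other components are ruled over elliptic curves. The $m$ double curves $D_i=R_{i-1}\cap R_i$ have genus $1$ and are sections of these rulings. Moreover
\begin{equation}\label{PL}
Nx=\pm m\big((x,e_2)e_1-(x,e_1)e_2\big),
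\end{equation}
where $e_1,e_2$ is a basis of the saturation of the image of $N$ in $H^2(X_t,\Z)$.

Let $X$ be an Arakelov--Yau threefold and put $C=\BP^1\setminus S$. Let $M\subset H^2(X_t,\Z)$ be the lattice of monodromy invariants, and let $T=M^\perp$. The first part of the next lemma is essentially Theorem 0.2 of [STZ].

\begin{Lemma}\label{vhs}
(1) We have $T_\Q=V\otimes W$, where $V$ and $W$ are symplectic planes over $\Q$ and the form on $T$ is the product of their forms. The monodromy acts through a group $\Gamma\subset SL(V)$, and $H^{2,0}(X_t)=z(t)\otimes w$. Here $w\subset W_\C$ is a fixed non-real line, and $z$ is an isomorphism from the universal cover of $C$ onto a half-plane $\fH\subset\BP(V_\C)$. The group $\Gamma$ is admissible with respect to any lattice $V_0\subset V$ which it preserves.

(2) The lattice $T$ has no roots.

(3) Let $V_0\subset V$ be a lattice of covolume $1$, and let $v\in V_0$ be primitive. Define $n(v)\in\Q_{>0}$ as in Section 2, and let $c(v)$ be the covolume of $\{y\in W: v\otimes y\in T\}$. Then $n(v)/c(v)$ is an integer, namely the number of double curves over the cusp $v$.
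\end{Lemma}

\begin{proof}
(1) By Lemma 1.2 of [STZ] and its proof, $H^2(X_t,\C)$ is the orthogonal sum of a unitary local system of type $(1,1)$ and of $L\oplus\bar L$. Here $L$ is a complex variation of rank $2$, of types $(2,0)$ and $(1,1)$, whose Kodaira--Spencer map is an isomorphism.

The local monodromies are unipotent and generate the monodromy group. So the unitary part is trivial, and so is $\det L$. The local system $L$ is semisimple with non-trivial unipotent local monodromy, hence irreducible. Thus $T_\C=L\oplus\bar L$, and the polarization gives $\bar L\simeq L^\vee\simeq L$. The $\Q$-span of the monodromy group in ${\rm End}(T_\Q)$ is therefore a quaternion algebra. It is split, as it has non-zero nilpotents. This gives $T_\Q=V\otimes W$ and $L=V_\C\otimes w$. An invariant symmetric form on $V\otimes W$ is a product of alternating forms.

The inequality
\begin{equation}\label{pos}
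\la z,\bar z\ra\la w,\bar w\ra>0
\end{equation}
confines $z$ to a half-plane $\fH$. We always identify $V_0$ with $\Z^2$ in such a way that $\fH$ becomes the upper half-plane. The map $z$ is a local isomorphism, because the Kodaira--Spencer map has no zeros. The function $j\circ z$ on $C$ has a pole at every point of $S$, because the local monodromies are infinite. Hence $C\to PSL(2,\Z)\backslash\fH$ is a finite orbifold covering. Its degree is $24$, since $C$ has Euler number $-4$.

(2) A root $\delta\in T$ defines a non-degenerate rational pairing between $V$ and $W$. So there is a non-real line $z_0$ with $(\delta,z_0\otimes w)=0$. The real plane underlying $z_0\otimes w$ is definite and lies in $\delta^\perp\subset T_\R$, which has signature $(2,1)$. It is therefore positive, that is, $z_0\in\fH$. By (1), $\delta$ is then a divisor class on some smooth fiber, and $\delta$ or $-\delta$ is effective by Riemann--Roch. But an ample class of $X$ restricts to an element of $M$, which is orthogonal to $\delta$.

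(3) Here $N(x\otimes y)=\pm n(v)\la x,v\ra v\otimes y$, so $N^2=0$. In (\ref{PL}) we have $e_i=v\otimes y_i$ with $|\la y_1,y_2\ra|=c(v)$, and that formula becomes $N(x\otimes y)=\pm m\,c(v)\la x,v\ra v\otimes y$.
\end{proof}

A non-zero vector of $T$ is orthogonal to $z\otimes w$ for only one $z$. Hence $\NS(X_t)=M$ for very general $t$.

\begin{Proposition}\label{lat}
Up to isomorphisms respecting $\fH$, there are at most twelve pairs $(\Gamma,T)$. They correspond to the rows of Table 2, with $\Gamma=\Gamma_Y$ and with $T$ and $m$ as listed.
\end{Proposition}

\begin{proof}
Put $q(x)=(x,x)/2$.

\emph{Step 1: the group.} An indefinite lattice of rank $4$ represents every non-zero integer that it represents over all $\Z_p$ ([C], Chapter 9, Theorem 1.5). So there is a prime $p$ such that $T\otimes\Z_p$ has no roots. A non-degenerate binary quadratic form over $\F_p$ represents $-1$. By Hensel's lemma, the bilinear form on $T/pT$ therefore has rank at most $1$. If $p=2$ it is alternating, hence zero. It follows that
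\[T^0=\{x\in T: p\mid q(x)\}\]
is a sublattice of index $1$ or $p$, and that $(T,T^0)\subset p\Z$. As $T^0$ contains all isotropic vectors of $T$, it defines the same function $c(v)$.

Enlarge $T^0$ to a maximal lattice on which $q/p$ is integral. The maximal lattices form one genus, so this one is isometric to $U(p)^2$. Every proper isometry of $V\otimes W$ is a tensor product. Hence the maximal lattice is $V_0\otimes W_0$, where after rescaling the two forms $V_0$ has covolume $1$ and $W_0$ has covolume $p$.

Put $A=(V_0\otimes W_0)/T^0$, and let $A_v$ be the image of $v\otimes W_0$ in $A$. Then $c(v)=p|A_v|$. By Lemma \ref{vhs}(3), $e(v)=n(v)/p$ is an integer and
\begin{equation}\label{div}
|A_v|\ \text{ divides }\ e(v)\qquad\text{for all primitive }v\in V_0.
\end{equation}
In particular the generators of $\Gamma$ preserve $V_0$ and are trivial modulo $p$. By Proposition \ref{groups}, $\Gamma=\Gamma_Y$ for some $Y$ in Table 1. If $A=0$, then $(\Gamma,T^0)$ is as in one of the rows $1,\dots,6$ and $12$.

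\emph{Step 2: the lattice $T^0$.} Let $\ell$ be a prime dividing $|A|$, and let $A^{(\ell)}$ be the $\ell$-primary part. The $A_v$ generate $A$, so $\ell$ divides some $e(v)$. Suppose that $\ell\nmid e(v_0)$ for some $v_0$. Then $v_0\otimes W_0$ maps to zero in $A^{(\ell)}$, and (\ref{div}) gives
\begin{equation}\label{line}
|A^{(\ell)}|\ \text{ divides }\ e(v)\qquad\text{whenever }\ell\nmid\la v,v_0\ra .
\end{equation}
Also, every character of $A$ of order $\ell$ then has the form $\alpha\otimes\beta$, with $\alpha=\la\,\cdot\,,v_0\ra \bmod \ell$ and $\beta:W_0\to\F_\ell$.

First let $\ell\neq p$. By Table 1, $p\ell=6$ and $v_0$ exists. By (\ref{line}), the line $\F_\ell v_0$ is stable under $\Gamma$, so $\Gamma$ is conjugate to a subgroup of $\Gamma_0(\ell)$. The cusps off this line are those above the cusp of width $\ell$ of $X_0(\ell)$. Their widths add up to $24\ell/(\ell+1)$, and each is divisible by $6$. This forces $\ell=3$, $Y=Y_4$ and $|A^{(3)}|=3$.

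Now let $\ell=p$. Then $p=2$, because $e\leq2$ for $Y_7$. We go through the surfaces.

For $Y_4$, $Y_5$ and $Y_6$, odd values of $e$ occur in two classes modulo $2$, contrary to (\ref{line}). So the only non-zero $A$ for these surfaces is the group of order $3$ just found. It gives row 9.

For $Y_3$, (\ref{line}) gives $|A|=2$, which is row 8.

For $Y_2$, we get $T^0\subset\ker(\alpha\otimes\beta)\subset\ker\alpha\otimes\frac12\ker\beta$. The last lattice is another maximal lattice, and with respect to $\ker\alpha$ all widths are $4$. So this case reduces to that of $Y_1$.

For $Y_1$, we have $|A_v|\leq2$ for all $v$. Hence the dual of $A$ is a space of bilinear forms on $V_0/2\times W_0/2$, of dimension at most $2$. If its dimension is $1$, its generator has rank $1$ or $2$, which gives row 7 or row 10. If its dimension is $2$, each of the three non-zero classes $v$ is in the left kernel of a non-zero form. The three non-zero forms are then $\alpha_i\otimes\beta_i$ with distinct $\alpha_i$. Their sum is zero, so the $\beta_i$ all equal one $\beta$. Thus $T^0=V_0\otimes\ker\beta$, which is row 11.

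In each row $SL(W_0)$ is transitive on the choices, except for the choice of $\alpha$ in row 7. There we also use $SL(V_0)$, which normalizes $\Gamma(4)$. In suitable bases one sees that $\ker(\alpha\otimes\beta)\simeq U(2)\oplus U(2\ell)$, and that the kernel of a form of rank $2$ is $U(2)\oplus\la4\ra\oplus\la-4\ra$. The column $m$ is given by $e(v)/|A_v|$.

\emph{Step 3: $T=T^0$.} Suppose that $x\in T\setminus T^0$. If $p=3$, then $T^0=U(3)^2$, and $(x,T^0)\subset3\Z$ gives $x\in T^0$. So $p=2$. Each lattice $T^0$ found above is generated by isotropic vectors, and the $2$-part of its discriminant group is killed by $4$. Hence $(x,y)\equiv2\pmod4$ for some isotropic $y\in T^0$. As $q(x)$ is odd, $q(x+ry)=q(x)+r(x,y)$ equals $-1$ for some $r\in\Z_2$. This contradicts the choice of $p$.
\end{proof}

We call the number of the row the \emph{type} of $X$. The variation of Hodge structure on $T$ is determined by the type and by the \emph{period} $w$, which lies in the half-plane (\ref{pos}).

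\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{kummer} and \ref{kuwata} below show that $X_k(E)$ is an Arakelov--Yau threefold of type $k$, and that all periods occur. They use Proposition \ref{lat}, but not the present theorem. Thus, given $X$, there is an $X'=X_k(E)$ with the same base curve $C$ and an isometry of variations $T\to T'$.

An even indefinite lattice, whose rank exceeds by at least $2$ the number of generators of its discriminant group, is determined by its signature and discriminant form, and all isometries of that form lift to it ([N], Theorem 1.14.2). This applies to $M$, which has rank $18$. So our isometry extends to an isometry $\Phi:H^2(X_t,\Z)\to H^2(X'_t,\Z)$. The monodromy is trivial on $M$ and $M'$, hence $\Phi$ is an isomorphism of variations.

Take $t$ very general, and let $h\in M$ come from an ample class of $X$. After composing $\Phi$ with $\pm1$ and with reflections in roots of $M'$, we may assume that $\Phi(h)$ is ample on $X'_t$. A multiple of this invariant class comes from a line bundle on $X'$, which is relatively ample over a Zariski open set $C^0\subset C$. By the Torelli theorem, $\Phi$ defines a holomorphic section of the scheme of polarized isomorphisms between the two families over $C^0$. This scheme is finite over $C^0$, so the section is algebraic. Thus $X$ and $X'$ are birational over $\BP^1$.

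The lattice $T$, the numbers $m$ and the curve $C$ depend only on the generic fiber. They distinguish the twelve rows, by Proposition \ref{groups}(2).

It remains to compute the Hodge numbers. For a singular fiber $X_s$, the map $\bigoplus H^2(R_i)\to\bigoplus H^2(D_i)$ is onto, so $H^3(X_s)=\bigoplus H^3(R_i)$ is pure of weight $3$. Let $j:C\to\BP^1$ be the inclusion. By the local invariant cycle theorem, $R^2f_*\Q\to j_*j^*R^2f_*\Q$ is onto, and its kernel has finite support. So $H^2(\BP^1,R^2f_*\Q)$ has dimension $18$ and weight $4$, and the Leray differential into it vanishes. We obtain an exact sequence
\begin{equation}\label{H3}
0\to H^1(\BP^1,j_*T_\Q)\to H^3(X,\Q)\to\bigoplus_R H^1(R,\Q)(-1)\to0,
\end{equation}
where $R$ runs over the $\sum(m-1)$ non-rational components of the singular fibers. The first term is $T(Y)\otimes W$. Hence $h^{2,1}=\sum m-5$. Likewise $h^{1,1}=b_4=18+(1+\sum m)$.
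\end{proof}

\section{The $L$-series}

In this section $X$ is any Arakelov--Yau threefold such that $X$ and $f$ are defined over $\Q$. We do not assume that the birational map of Theorem \ref{main}, or the curve $E$, is defined over $\Q$. Let $k_R$ be the field of definition of a component $R$ of a singular fiber.

\begin{Theorem}\label{mod}
There are a newform $g_2$ of weight $2$, a newform $g_3$ of weight $3$ with CM by $K_Y$, and Hecke characters $\chi_R$ of $k_R$ of finite order, such that, up to finitely many Euler factors,
\[L(H^3(X),s)=L(g_3\otimes g_2,s)\prod_R L(g_2/k_R\otimes\chi_R,s-1).\]
The product is over the Galois orbits of non-rational components of singular fibers. It is empty for the types $9$, $10$ and $11$. The first factor is automorphic on $GL(4)$ over $\Q$, and the others are automorphic on $GL(2)$ over $k_R$. In particular, the right-hand side is entire and has a functional equation.
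\end{Theorem}

\begin{proof}
We use coefficients in $\overline\Q_\ell$. Two Galois representations are \emph{potentially isomorphic} if they agree on an open subgroup. We need the following observation.

\smallskip
$(*)$ Let $\psi\oplus\bar\psi$ be the first cohomology of an elliptic curve with CM by $K$. A representation of $G_\Q$ potentially isomorphic to $\psi^r\oplus\bar\psi^r$, with $r\geq1$, belongs to a newform of weight $r+1$ with CM by $K$.
\smallskip

\noindent Indeed, on a small open normal subgroup the two characters are distinct and come from algebraic Hecke characters of $K$. They are fixed by $G_K$ and exchanged by the other elements of $G_\Q$. So the representation is induced from a Hecke character of $K$ of type $(r,0)$.

The geometric endomorphisms of the sheaf $T_\ell$ on $C$ form the algebra ${\rm End}(W_\ell)$. The action of $G_\Q$ on it is a projective representation on $W_\ell$. By Tate's theorem it lifts to a continuous linear representation $\rho$ (see [P], Section 2.1). Hence
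\[T_\ell=\cV\otimes\rho,\]
where $\cV$ is a lisse sheaf of rank $2$ on $C$ over $\Q$ whose geometric monodromy is $V$.

Let $R$ be a double curve or a non-rational component of $X_s$. By Mayer--Vietoris, $H^1(R)$ is isomorphic to the part of weight $1$ of $H^2(X_s)$. The isomorphism is canonical up to a sign, which depends on an orientation of the chain. By the Clemens--Schmid sequence, specialization identifies this part with
\[{\rm Im}\,N=v\otimes W=(j_*T_\Q)_s.\]
In Hodge theory this shows that all double curves have isogenous Jacobians. Since $G_\Q$ permutes them, the Jacobian $E$ of any one is isogenous to all its conjugates. In \'etale cohomology it shows that
\[H^1(R)\simeq\rho|_{G_{k_R}}\otimes\chi_R\]
for a character $\chi_R$. If $\epsilon$ is the cyclotomic character, then $\chi_R^{-2}=\epsilon\det\rho$. Every continuous $\ell$-adic character of $G_\Q$ is a square up to a character of finite order. After twisting $\rho$, we may therefore assume that $\epsilon\det\rho$ and all $\chi_R$ have finite order.

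Now $\rho$ is potentially isomorphic to $H^1(E)$. If $E$ has CM, then $\rho$ belongs to a newform $g_2$ by $(*)$. Otherwise $E$ is a $\Q$-curve without CM. By Ribet [Ri] and Khare--Wintenberger [KW], $H^1(E)$ is then potentially isomorphic to the representation of a newform of weight $2$. That representation is irreducible on every open subgroup, so it differs from $\rho$ by a character of finite order. Again $\rho$ belongs to a newform $g_2$.

Over a number field, $\cV$ is the twist of the sheaf $R^1\pi_*\overline\Q_\ell$ of $Y$ by a Galois character. This character has finite order, as one sees from $(\det T_\ell)^2=\epsilon^{-8}$. So $H^1(\BP^1,j_*\cV)$ is potentially isomorphic to $T(Y)_\ell$. By Shioda and Inose [SI], the latter is potentially $\psi^2\oplus\bar\psi^2$ with $K=K_Y$. Now $(*)$ gives $g_3$, and the formula follows from (\ref{H3}).

The first factor is automorphic by Ramakrishnan [Ra]. Base change for $GL(2)$ is known for all quadratic and cubic extensions ([La], [JPS]). So it suffices to show that $k_R$ is reached by a tower of such extensions. We have $[k_R:\Q(s)]\leq2$, because Galois can at most reverse the chain. Except in type 1, each value $m\geq2$ occurs at most three times, so $[\Q(s):\Q]\leq3$. In type 1, $S$ is projectively equivalent to $\{0,\infty,\pm1,\pm i\}$. This set has a unique partition into three mutually harmonic pairs, so $\Q(s)$ has degree at most $2$ over a field of degree at most $3$.

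Finally, the first factor has no pole because the two weights differ. Each other factor is cuspidal, or is a product of two $L$-series of Hecke characters whose infinity types are not powers of the norm. So it is entire as well.
\end{proof}

\section{Explicit models}

A smooth projective threefold with a K3 fibration over $\BP^1$ has trivial Albanese variety. So the condition $H^1(\cO_X)=0$ will hold automatically.

\medskip\noindent{\bf The types 1 to 10.}
Here all $2$-torsion points of $Y$ are sections. We choose a finite group $G\subset2\MW(Y)$ as follows.
\begin{itemize}
\item For $k\leq6$ take $G=0$.
\item For $k=7,8$ let $G$ be generated by $(0,0)$. This section is divisible by $2$ because $P$ and $Q$ are squares.
\item For $k=9$ let $G$ be generated by $(t^2,t^2(t+1)^2)$, which has order $3$.
\item For $k=10$ let $G$ be the full $2$-torsion group. Here $P$, $Q$ and $P-Q$ are all squares.
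\end{itemize}
Given an embedding $G\subset E$, let $G$ act diagonally on $Y\times E$ by translations, and put $Z=(Y\times E)/G$. Let $\iota$ be fiberwise inversion. We obtain $X_k(E)$ by blowing up the fixed locus of $\iota$ in $Z$ and dividing by $\iota$.

\begin{Proposition}\label{kummer}
For $k\leq10$, $X_k(E)$ is an Arakelov--Yau threefold of type $k$. Every period occurs for some $E$.
\end{Proposition}

\begin{proof}
The action of $G$ is free and preserves the holomorphic $3$-form. So $Z$ is smooth and projective, $\omega_Z$ is trivial, and the fibers of $Z$ are reduced with normal crossings.

All widths are even, so $\iota$ fixes no node of a fiber of $Y$. Its fixed locus on $Y\times E$ therefore consists of sixteen sections. For $g=2g'\in G$, the composite of $\iota$ with translation by $g$ is conjugate to $\iota$ by translation by $g'$. Hence the fixed locus on $Z$ is a union of sections too. They are disjoint, since a fixed locus is smooth. Being sections, they avoid the singular points of the fibers. It follows that $X_k(E)$ is smooth and projective, with trivial canonical bundle and reduced normal crossing fibers.

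Let $G_s$ be the image of $G$ in the component group of a fiber $I_n$ of $Y$. The corresponding fiber of $Z$ is a cycle of even length $n/|G_s|$, and $\iota$ acts on it as a reflection fixing two components. So the fiber of $X_k(E)$ is a chain of smooth surfaces, with $m=n/(2|G_s|)$. The non-constant part of the variation is $H^1(Y_t)\otimes H^1(E)$, and $H^1(E)$ is constant. Hence $\theta^{1,1}\theta^{2,0}=0$.

The section $(0,0)$ passes through the node of the Weierstrass fiber exactly at the zeros of $PQ$. The section of order $3$ does so exactly at $t=0,-1,\infty$. For $k=10$ we have $|G_s|=2$ at every cusp. So $m$ is as in Table 2. Together with the base curve, this determines the type, except that it does not separate 10 from 11. But for a very general fiber $Z_t$ we have $T=T(Z_t)(2)$, and the discriminant group of $T(Z_t)$ has at most two generators, because $Z_t$ has Picard number $2$. This excludes $U(4)^2$.

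Finally let $E=\C/(\Z+\Z\tau)$, with the embedding of $G$ varying continuously. Then $(\Gamma,T)$ is constant, and $w=H^{1,0}(E)$ runs through a whole half-plane.
\end{proof}

\medskip\noindent{\bf The types 11 and 12.}
Take $(Y,n)=(Y_1,4)$ and $(Y_7,3)$ respectively. Write
\[Y:\ y^2=x^3-3ax+2b,\qquad E:\ y^2=x^3-3cx+2d,\]
where $a$ and $b$ are binary forms of degrees $8$ and $12$. All widths are divisible by $n$. So we can write
\[D=(b^2-a^3)(d^2-c^3)=\kappa\mu^n,\]
with a constant $\kappa$ and a binary form $\mu$ of degree $24/n$. Consider the variety
\begin{equation}\label{kuw}
uv=\mu,\qquad y^2=x^3-3acx-2bd+u^n+\kappa v^n,
\end{equation}
where $u,v,x,y$ take values in $\cO_{\BP^1}(12/n)$, $\cO_{\BP^1}(12/n)$, $\cO_{\BP^1}(4)$, $\cO_{\BP^1}(6)$.

The fiber over a general $t$ is birational to Kuwata's K3 surface $F^{(n)}$ of the pair $(Y_t,E)$. Suppose that these two curves are not isogenous. Then, by theorems of Shioda--Inose and of Shioda (see Section 2 of [KK]), there is a Hodge isometry
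\begin{equation}\label{shioda}
T(F^{(n)})\simeq\big(H^1(Y_t,\Z)\otimes H^1(E,\Z)\big)(n).
\end{equation}
As a lattice this is $U(n)^2$.

\begin{Proposition}\label{kuwata}
The variety (\ref{kuw}) is birational over $\BP^1$ to an Arakelov--Yau threefold $X_k(E)$, of type $k=11$ if $n=4$ and $k=12$ if $n=3$. Every period occurs for some $E$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a singular model.} Let $\varpi:B\to\BP^1$ be the minimal resolution of the conic bundle which completes $uv=\mu$. Let $\Sigma$ be the union of its two disjoint sections at infinity. The relative form $du/u$ shows that $-K_B=\Sigma+\varpi^*\cO(2)$. Thus the second equation in (\ref{kuw}) is a Weierstrass equation over $B$ with coefficients in $-4K_B$ and $-6K_B$. It defines a projective threefold with trivial dualizing sheaf.

If $\zeta$ is a local equation of $\Sigma$, the equation there is
\[y^2=x^3+a'\zeta^4x+b'\zeta^{6-n},\qquad b'\text{ a unit}.\]
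So along two sections we have a locally trivial family of du Val singularities, of type $A_2$ for $n=4$ and $D_4$ for $n=3$. We resolve them by crepant blow-ups, and call the result $\bar X$.

Over $s\in S$ the fiber of $B$ is a chain of rational curves. At its nodes and on its inner components we have $u=v=0$. The cubic there is smooth, since $b^2d^2-a^3c^3=b^2(d^2-c^3)\neq0$. For the same reason the surfaces over the two end components are smooth. Hence $\bar X$ is smooth and semi-stable near these six fibers.

Over $t\notin S$, the function $u^n+\kappa v^n$ on the conic has non-degenerate critical points, with values $\pm2\sqrt D$. So $\bar X_t$ has at worst singularities of type $A_1$ or $A_2$. Put
\[\cosh\vartheta=\frac{b}{\sqrt{b^2-a^3}},\qquad \sinh\vartheta=\frac{a^{3/2}}{\sqrt{b^2-a^3}},\]
and define $\varphi$ in the same way from $c,d$. The critical values of the right-hand side of (\ref{kuw}) on the fiber are
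\begin{equation}\label{crit}
2\sqrt D\,\big(\pm1-\cosh(\vartheta\pm\varphi)\big).
\end{equation}
They can vanish only at the finitely many $t$ with $j(Y_t)=j(E)$. So the singularities of $\bar X$ are isolated compound du Val points, hence terminal.

\emph{Step 2: the monodromy.} We claim that the monodromy along a small circle around a point outside $S$ is trivial. It is unchanged by a small perturbation of $E$, so we may assume $c\neq0$. At each singular fiber inside the circle we then have $ac\neq0$. Its singular points are nodes, and $\vartheta$ is a holomorphic function of $t$. Each value (\ref{crit}) vanishes to even order. By the Picard--Lefschetz formula the monodromy is a product of even powers of reflections, which proves the claim.

So the monodromy group is generated by unipotent elements. It acts on the N\'eron--Severi group of a very general fiber through a finite group, hence trivially. Therefore every class in that group has a multiple which comes from a Weil divisor on $\bar X$.

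\emph{Step 3: a projective small resolution.} Let $X\to\bar X$ be a small projective $\Q$-factorialization ([KM], Theorem 6.25). It is crepant, and it is an isomorphism over the smooth locus. By inversion of adjunction ([KM], Theorem 5.50), each $X_t$ with $t\notin S$ has du Val singularities.

Suppose that such a fiber is singular. A vanishing cycle gives a root in the cohomology of a nearby very general fiber. It lies in a contractible open subset of $X$, so it is orthogonal to all Cartier divisors of $X$. By Step 2 and $\Q$-factoriality it lies in the transcendental lattice $U(n)^2$. But this lattice has no roots. So all these fibers are smooth, and $X$ is a Calabi--Yau threefold with a semi-stable fibration which has six singular fibers.

\emph{Step 4: the periods.} The period domain of $U(n)^2$ is a product of two half-planes. By (\ref{shioda}), a local period map $(z_1,z_2)$ satisfies $\{j(z_1),j(z_2)\}=\{j(Y_t),j(E)\}$. So one of the $z_i$ is constant and is a period of $E$. Hence $\theta^{1,1}\theta^{2,0}=0$, and all periods occur. The lattice $T=U(n)^2$ determines the type.
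\end{proof}

\begin{Remark}
Projectivity is the only obstruction for $\Gamma_1(7)$. Take $n=1$ and $c\neq0$ in (\ref{kuw}), with any semi-stable elliptic K3 surface $Y$ having six singular fibers. (Weierstrass models of this shape appear in Morrison--Vafa [MV].) Steps 1, 2 and 4 apply, with $E_8$ in place of $A_2$ and $D_4$. The remaining singularities have the form $x_1^2+x_2^2+x_3^2=t^{2r}$, and their analytic small resolutions have smooth fibers. The result is a Moishezon threefold with all the defining properties of an Arakelov--Yau threefold except projectivity.
\end{Remark}

\medskip\noindent{\bf Models over $\Q$.}
Finally we show that Theorem \ref{mod} applies to members of every family.

\begin{Proposition}\label{overQ}
Each of the twelve types contains infinitely many fibered threefolds defined over $\Q$.
\end{Proposition}

\begin{proof}
For $k\leq10$ the sections in $G$ are defined over $\Q$. So any $E$ over $\Q$ with $G\subset E(\Q)$ will do.

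For $k=11$, take $E$ over $\Q$ with rational $2$-torsion, and $\mu=t(t^4-1)$. Then $\kappa=r^2$ with $r\in\Q$. With $\eta=u^2\pm rv^2$, equation (\ref{kuw}) becomes
\[(y-\eta)(y+\eta)=x^3-3acx-2bd\mp2r\mu^2=\prod_{i=1}^3(x-x_i).\]
By Cardano's formulas the $x_i$ are among the sums $\frac13\sum e_je'_{\sigma(j)}$, where $\sigma\in S_3$ and $e_j,e'_j$ are the roots of the cubics of $Y$ and $E$. So they lie in $\Q[t]$. At a singular point of $\bar X_t$, with $t\notin S$, one of the two functions $\eta$ vanishes and is a local coordinate on the conic. Each root of the Milnor lattice of that point has non-zero intersection with one of the divisors $\{y=\eta,\ x=x_i\}$. These divisors are defined over $\Q$. Hence the argument of Step 3 applies to a $\Q$-factorialization of $\bar X$ taken over the field $\Q$.

For $k=12$ we will twist the generic fiber. Let $E$ be a smooth member over $\Q$ of the Hesse pencil, and put $K=\Q(\sqrt{-3})$. We can take $\kappa=1$. Let $F$ be the generic fiber of $\bar X$ over $\Q(t)$, so that $G_\Q$ acts on its geometric N\'eron--Severi group $M$.

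For non-isogenous curves, the sections of $F^{(3)}$ are defined over the field of their $3$-torsion points ([KK], Section 2; the equation used there is the twist of ours by $-3$). The components of the two fibers $I_0^*$ are defined over $K$. Specializing to a suitable rational $t$, we see that $G_\Q$ acts on $M$ through ${\rm Gal}(K/\Q)$, by an involution $\sigma_0$. On $T=V_0\otimes W_0$, complex conjugation normalizes $\Gamma$ and reverses both half-planes. So it is a tensor product of two reflections. Hence both eigenspaces of $\sigma_0$ on $M^\vee/M$ are hyperbolic planes over $\F_3$.

We construct a second involution. The lattices $I^+=\la2\ra\oplus\la-2\ra^8$ and $I^-=\la-2\ra^9$ have opposite discriminant forms. So they are the eigenlattices of an involution $\sigma$ of an even unimodular lattice $\Lambda$ of signature $(1,17)$. Let $v^+\in I^+$ be primitive and isotropic, and let $v^-=(1,\dots,1)\in I^-$. The discriminant group of
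\[\{x\in\Lambda:(x,v^+)\equiv(x,v^-)\equiv0\pmod3\}\]
is the sum of two hyperbolic planes over $\F_3$, which are the eigenspaces of $\sigma$. By Nikulin's theorem quoted in Section 3, we can identify this lattice with $M$ so that $\sigma=\sigma_0$ on $M^\vee/M$. The anti-invariant part of $M^\vee$ is $I^-+\Z v^-/3$. It follows that

\smallskip
$(**)$ a non-zero anti-invariant vector of $M^\vee$ has square at most $-2$, and no root of $M$ is anti-invariant.
\smallskip

After conjugating by the Weyl group of $M$, we may therefore assume that $\sigma$ fixes an ample class. By the Torelli theorem, $\sigma\sigma_0$ is induced by a symplectic automorphism of the geometric generic fiber. Such automorphisms are determined by their action on $M$. So this one is defined over $K(t)$ and gives a cocycle for ${\rm Gal}(K/\Q)$. On the corresponding twist $F'$ of $F$, Galois acts through $\sigma$.

Let $X'\to\BP^1$ be a relative minimal model of $F'$ over $\Q$. Its Weil divisors defined over $\Q$ are $\Q$-Cartier. Let $X''\to X'_\C$ be a small $\Q$-factorialization. It is obtained from $X_{12}(E)$ by flops over $\BP^1$ ([KM], Theorem 6.38). By adjunction, a curve in a Kulikov fiber of our kind which is contracted by a small crepant morphism is either a $(-2)$-curve disjoint from the double curves, or a $(-1)$-curve meeting them once. The flops of such curves are the elementary modifications of [FM]. So $X''$ is again an Arakelov--Yau threefold of type 12. It remains to show that $X''\to X'_\C$ contracts no curve.

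A $(-1)$-curve cannot be contracted. Over $t=0,\infty$ it has intersection $\pm1$ with the middle component, which is defined over $\Q$. The other four cusps have residue fields containing $K$. Over $K$ the threefolds $X'$ and $\bar X$ are isomorphic in codimension one, so Galois does not exchange the two components of such a fiber. The curve has intersection $\pm1$ with the Galois orbit of one of them.

A contracted $(-2)$-curve gives a root $\delta=\delta_M+\delta_T$ on a nearby fiber, with $\delta_M\in M^\vee$ and $\delta_T\in T^\vee$. It is orthogonal to all divisors defined over $\Q$, so $\delta_M$ is anti-invariant. If the curve lies in a smooth fiber, then $\delta_T$ is of type $(1,1)$ there, so it is zero or has negative square. Suppose that it lies over a cusp $v$, and complete $v$ to a basis $v,v'$ of $V$. Then its period $(\delta,(v'+\tau v)\otimes w)$ tends to $0$ as $\tau\to i\infty$, so $\delta_T=0$.

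In both cases $\delta_M\neq0$, as $T$ has no roots. By the first half of $(**)$ we get $\delta_T=0$. Then $\delta$ is an anti-invariant root of $M$, contrary to the second half. Thus $X'_\C=X''$, and $X'$ is the required model.

In each type the admitted curves $E$ fall into infinitely many isogeny classes over $\C$, so we obtain infinitely many fibered threefolds.
\end{proof}

\end{document}
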